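\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}
\setlist{topsep=3pt,itemsep=1pt,parsep=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\case}[1]{\smallskip\noindent\textbf{Case #1.}}

\title{\bf The minimum size of completely separating systems\\ with bounded block size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{completely separating system} on an $n$-set is a collection of subsets, called blocks, such that for each ordered pair of distinct points some block contains the first and omits the second. In 1973 Katona asked for the least number $C(n,k)$ of blocks in such a system when no block may have more than $k$ points. We answer this question to within one block for all $n$ and $k$: we give an explicit function $L(n,k)$ such that $C(n,k)$ is always $L(n,k)$ or $L(n,k)+1$. Both values occur infinitely often. We also show that, for $n\geq 2k$, at most $L(n,k)+3$ blocks are needed when every block must have exactly $k$ points.
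\end{abstract}

\section{Introduction}

A \emph{separating system} on a set of points is a collection of subsets, called \emph{blocks}, such that for any two points some block contains exactly one of them. These systems were introduced by R\'enyi \cite{Ren} as a model for non-adaptive search, and Katona \cite{Kat66} characterised their minimum size when the blocks have bounded cardinality. Following Dickson \cite{Dic}, a system is \emph{completely separating} if, for each ordered pair $(i,j)$ of distinct points, some block contains $i$ but not $j$. Under the name of strongly separating systems, these are also used to design experiments for causal discovery (see \cite{AKMM}, for example).

Katona \cite{Kat73} asked for the minimum number of blocks in a completely separating system on $n$ points whose blocks have cardinality at most $k$. We denote this number by $C(n,k)$. The corresponding minimum for blocks of cardinality exactly $k$ is denoted $R(n,k)$. For $k<n$ we have $C(n,k)\leq R(n,k)=R(n,n-k)$. Apart from results for small parameters, the main known exact values are as follows.
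\begin{itemize}
\item When $k\geq n$, so that there is no restriction, $C(n,k)$ is the least $t$ such that $\binom{t}{\lfloor t/2\rfloor}\geq n$ (see \cite{Spe}).
\item $C(n,k)=\lceil 2n/k\rceil$ when $k\geq 2$ and $n>k^2/2$ (see \cite{Cai}).
\item $R(n,k)=\lceil 2n/k\rceil$ when $k\geq2$ and $n>k(k-1)$ (see \cite{RRR}), and $R(n,k)$ is known more generally for $n\geq\binom k2$ (see \cite{RR}).
\end{itemize}
This leaves open the range in which $k$ lies between roughly $\sqrt{2n}$ and $n/2$. K\"undgen, Mubayi and Tetali \cite{KMT} proved general bounds on $R(n,k)$ and deduced its asymptotic value in certain regimes, for instance when $k\ll n\ll k^{1+\varepsilon}$ for every $\varepsilon>0$. To our knowledge, neither function has previously been determined up to a bounded additive error.

Here we determine $C(n,k)$ to within one for all $n$ and $k$. The statement needs some definitions. For real $y$ and an integer $i\geq0$, write $\binom yi=\frac1{i!}y(y-1)\cdots(y-i+1)$. For integers $t\geq2$ and $k\geq1$, the \emph{level} of $(t,k)$ is the largest integer $\ell\leq t/2$ such that $\binom{t-1}{\ell-1}\leq k$. If $\ell=\lfloor t/2\rfloor$, put $U(t,k)=\binom t\ell$. Otherwise let $x=x(t,k)$ be the least real number such that
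\[x\geq 2\ell+1\qquad\text{and}\qquad \binom{t-1}{\ell-1}+\binom{x-1}{\ell}-\binom{x-1}{\ell-1}\geq k,\]
and put
\[U(t,k)=\binom t\ell+\frac tx\left(\binom x{\ell+1}-\binom x\ell\right).\]
Finally, let $L(n,k)$ be the least integer $t\geq2$ such that $U(t,k)\geq n$.

\begin{theorem}\label{t:main}
If $n\geq2$ and $k\geq1$ are integers, then $L(n,k)\leq C(n,k)\leq L(n,k)+1$.
\end{theorem}

Each of the two bounds is attained infinitely often (see Lemmas~\ref{l:lowerTight} and \ref{l:upperTight}). We do not decide in general which of them gives the true value. The same function also controls the uniform problem.

\begin{theorem}\label{t:uniform}
If $n$ and $k$ are positive integers with $n\geq2k$, then $L(n,k)\leq R(n,k)\leq L(n,k)+3$.
\end{theorem}

Theorem~\ref{t:main} follows from a version of Sperner's theorem for families of bounded degree. An \emph{antichain} is a family of sets none of which contains another. Let $N(t,k)$ be the maximum size of an antichain on a $t$-set in which each element lies in at most $k$ members.

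\begin{theorem}\label{t:sperner}
If $t\geq2$ and $k\geq1$ are integers, then $N(t,k)\leq\lfloor U(t,k)\rfloor\leq N(t+1,k)$.
\end{theorem}

The formula for $U(t,k)$ has a simple meaning when $x$ is an integer dividing $t$. Split the $t$-set into parts of size $x$, and take the $(\ell+1)$-sets that lie inside a part together with the $\ell$-sets that do not. This is an antichain with $U(t,k)$ members. Theorem~\ref{t:sperner} says that the formula is an upper bound whether or not this configuration exists, and that one extra element always makes up for its absence.

Chang, Colbourn, Gowty, Horsley and Zhou \cite{CCGHZ} used two techniques for Sperner partition systems that we also need. One is to build antichains on two consecutive levels from a partition of the ground set and then to balance the degrees within each part. The other is to apply Lov\'asz's form of the Kruskal--Katona theorem to the sets through a single element. Related questions on shadows under a degree condition and on regular antichains are studied in \cite{FZ} and \cite{KLRR}.

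Section~\ref{s:prelims} collects notation and basic tools. Section~\ref{s:construction} gives the construction behind the second inequality of Theorem~\ref{t:sperner}. The first inequality is proved in Section~\ref{s:upper}, where we also deduce Theorem~\ref{t:main}. Theorem~\ref{t:uniform} is proved in Section~\ref{s:uniform}, and Section~\ref{s:families} gives exact values for two infinite families of parameters.

\section{Preliminaries}\label{s:prelims}

Let $\F$ be a family of subsets of a set $X$. The \emph{degree} $\deg_\F(v)$ of $v\in X$ is the number of members of $\F$ that contain $v$. The family is \emph{regular} if all degrees are equal, in which case $\deg\F$ denotes their common value. It is \emph{almost regular} if any two degrees differ by at most $1$. We write $\binom Xi$ for the family of all $i$-subsets of $X$. For $\F\subseteq\binom Xi$, the \emph{shadow} $\partial\F$ consists of the $(i-1)$-subsets of members of $\F$. For real $r$ we write $r^+=\max(r,0)$.

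We work throughout with the usual dual form of the problem. Given blocks $K_1,\ldots,K_t$ on $n$ points, associate with each point $i$ the set $\{v:i\in K_v\}$. The system is completely separating exactly when these $n$ sets are distinct and form an antichain, and $|K_v|$ is then the degree of $v$. Hence
\begin{equation}\label{e:dual}
C(n,k)=\min\{t:N(t,k)\geq n\}.
\end{equation}

A \emph{switch} in a family $\F$ replaces a member $S$ by a set $(S\setminus\{u\})\cup\{v\}$ not in $\F$, where $u\in S$ and $v\notin S$. The following balancing argument is standard (compare \cite{Kat66}).

\begin{lemma}\label{l:switch}
Let $\F\subseteq\binom Xi$, and let $(d_v)_{v\in X}$ be integers with sum $i|\F|$, any two of which differ by at most $1$. Then $\F$ can be turned into a family with degrees $(d_v)$ by $\sum_v(\deg_\F(v)-d_v)^+$ switches. In particular, $\binom Xi$ has almost regular subfamilies of all sizes from $0$ to $\binom{|X|}i$.
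\end{lemma}

\begin{proof}
If the degrees are not yet correct, choose $u$ and $v$ with $\deg_\F(u)>d_u$ and $\deg_\F(v)<d_v$. Then $\deg_\F(u)\geq d_u+1\geq d_v>\deg_\F(v)$, so more members contain $u$ but not $v$ than contain $v$ but not $u$. Hence some switch replaces $u$ by $v$, and this lowers the sum in the statement by $1$.
\end{proof}

We use Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lov}, mostly through the LYM-type inequality that follows it.

\begin{theorem}[\cite{Lov}]\label{t:KK}
If $i\geq2$ and $\F$ is a family of $\binom ui$ sets of cardinality $i$, where $u\geq i$ is real, then $|\partial\F|\geq\binom u{i-1}$.
\end{theorem}

\begin{lemma}\label{l:LYM}
Let $\G$ be an antichain whose members have cardinality at least $j\geq1$, and let $\HH$ be the family of $j$-subsets of its members. If $r\geq j$ is real and $|\HH|\leq\binom rj$, then each member of $\G$ has cardinality at most $r$, and
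\[\sum_{S\in\G}\binom r{|S|}^{-1}\leq|\HH|\binom rj^{-1}.\]
\end{lemma}

\begin{proof}
Let $\HH_i$ be the family of $i$-subsets of members of $\G$. Suppose that $i>j$, that $\HH_i\neq\emptyset$ and, inductively, that $r\geq i-1$ and $|\HH_{i-1}|\leq\binom r{i-1}$. Write $|\HH_i|=\binom ui$ with $u\geq i$. Theorem~\ref{t:KK} gives $\binom u{i-1}\leq|\partial\HH_i|\leq\binom r{i-1}$, so $u\leq r$. Thus $r\geq i$ and $|\HH_i|\leq\binom ri$. Moreover $|\partial\HH_i|\geq\frac i{r-i+1}|\HH_i|$, that is, $|\partial\HH_i|/\binom r{i-1}\geq|\HH_i|/\binom ri$. Since $\G$ is an antichain, $\HH_{i-1}$ is the disjoint union of $\partial\HH_i$ and the family of $(i-1)$-sets in $\G$. Summing over $i$ gives the result.
\end{proof}

Whenever an integer $\ell\geq1$ has been fixed, we write, for real $y\geq\ell$,
\[p(y)=\binom{y-1}{\ell-1},\qquad q(y)=\binom{y-1}{\ell}=\frac{y-\ell}{\ell}\,p(y),\qquad e(y)=q(y)-p(y)=\frac{y-2\ell}{\ell}\,p(y).\]
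The function $e$ is strictly increasing for $y\geq2\ell$. If $(t,k)$ has level $\ell<\lfloor t/2\rfloor$, then $p(t)\leq k<q(t)$. So $x=x(t,k)$ satisfies $2\ell+1\leq x<t$ and $k\leq p(t)+e(x)$, and
\begin{equation}\label{e:U}
U(t,k)=t\left(\frac{p(t)-p(x)}{\ell}+\frac{q(x)}{\ell+1}\right)=\binom t\ell+\frac{t(x-2\ell-1)}{\ell(\ell+1)}\,p(x).
\end{equation}

\begin{lemma}\label{l:U}
Let $(t,k)$ have level $\ell$, and let $U=U(t,k)$.
\begin{itemize}
\item[\textup{(i)}] Either $U=\binom t\ell$, or else $x=x(t,k)$ satisfies $2\ell+1<x<t$ and $k=p(t)+e(x)$, and
\[tk-\ell U=\frac{t\,q(x)}{\ell+1},\qquad(\ell+1)U=tk+\frac t\ell\big(p(t)-p(x)\big).\]
\item[\textup{(ii)}] $U\leq tk/\ell$.
\item[\textup{(iii)}] If $\ell=1$ and $t\geq4$, then $U=\max(t,tk/2)$. For every level, $U\leq tk/2$ if $k\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $U\neq\binom t\ell$, then $x>2\ell+1$ by \eqref{e:U}, so the minimality of $x$ gives $k=p(t)+e(x)$. The identities in (i) then follow from \eqref{e:U}. Part (ii) follows from (i) and $\ell\binom t\ell=t\,p(t)\leq tk$. If $\ell=1$ and $t\geq4$, then $x=\max(3,k+1)$ and $U=t(x-1)/2$. Together with (ii) and the fact that $U=t$ for $t\leq3$, this gives (iii).
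\end{proof}

We record two further estimates for $\ell\geq2$. For nonnegative integers $u$, $m$ and $y$,
\begin{equation}\label{e:super}
\binom{u+my}{\ell-1}\geq\binom u{\ell-1}+m\binom y{\ell-1}.
\end{equation}
If $x\geq2\ell+1$ and $y=\lceil x\rceil$, then
\begin{equation}\label{e:ceil}
\binom y\ell-\frac y\ell\,p(x)\leq\frac y\ell\big(p(y)-p(y-1)\big)=\frac y\ell\binom{y-2}{\ell-2}\leq\binom y{\ell-1}.
\end{equation}

\section{Main construction}\label{s:construction}

Fix an integer $\ell\geq2$. We will split the ground set into parts of size $\lceil x\rceil$ and one larger part, whose size may be about $2x$. The difficulty lies in the larger part, where we need a regular family of $(\ell+1)$-sets with a prescribed density and a small shadow.

Call $(\D,\B)$ a \emph{good pair} on a set $Y$ if $\D\subseteq\binom Y\ell$ and $\B\subseteq\binom Y{\ell+1}$ are regular, $\partial\B\subseteq\D$, and $\B$ has almost regular subfamilies of all sizes from $0$ to $|\B|$. By Lemma~\ref{l:switch}, the \emph{complete pair} $\big(\binom Y\ell,\binom Y{\ell+1}\big)$ is good.

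Our other good pairs consist of the sets that miss a long run of a cycle. Such runs are a familiar source of symmetric families (see \cite{EKN}, for example). Let $z\geq\ell+2$ and $w\in\{\ell,\ldots,z\}$. A \emph{$w$-arc} is a set of $w$ cyclically consecutive elements of $\Z_z$. Let $\D_w$ be the family of $\ell$-sets contained in some $w$-arc, and call $w$ \emph{proper} if $\D_w\neq\binom{\Z_z}\ell$. If $w$ is proper, let $\B_w$ be the family of $(\ell+1)$-sets contained in some $w$-arc. Otherwise let $\B_w=\binom{\Z_z}{\ell+1}$. Note that $\ell$ is proper, $|\D_\ell|=z$ and $\B_\ell=\emptyset$, and that $z$ is not proper.

\begin{lemma}\label{l:arcs}
For each $w\in\{\ell,\ldots,z\}$ the following hold.
\begin{itemize}
\item[\textup{(i)}] $(\D_w,\B_w)$ is a good pair on $\Z_z$.
\item[\textup{(ii)}] $|\D_w|\leq z\,p(w)$.
\item[\textup{(iii)}] If $w<z$, then $|\D_{w+1}|-|\D_w|\leq\frac z{z-1}\,p(z)$.
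\item[\textup{(iv)}] If $w$ is proper, then $\ell|\B_w|\geq(w-\ell)|\D_w|$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), we may assume that $w$ is proper and $w>\ell$. Both families are invariant under rotation and so are regular, and clearly $\partial\B_w\subseteq\D_w$. Each rotation orbit in $\B_w$ is regular and has at most $z$ members, and one orbit consists of the $z$ distinct $(\ell+1)$-arcs. Given $b\leq|\B_w|$, we can therefore choose a union of the other orbits with $b-r$ members, where $0\leq r\leq z$. Add the $r$ arcs with first elements $\lfloor iz/r\rfloor$ for $0\leq i<r$. Any $\ell+1$ consecutive elements include $\lfloor(\ell+1)r/z\rfloor$ or $\lceil(\ell+1)r/z\rceil$ of these first elements, so the resulting family is almost regular.

Part (ii) holds because each member of $\D_w$ lies in a $w$-arc whose first element it contains.

For the remaining parts, note that an $\ell$-subset $S$ of $\Z_z$ splits its complement into $\ell$ possibly empty \emph{gaps}, one following each element of $S$. Their lengths have sum $z-\ell$, and $S\in\D_w$ if and only if some gap has length at least $z-w$.

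For (iii), put $g=z-w-1$. We count the $\ell$-sets whose longest gap has length exactly $g$, and may assume $g\geq1$. Such a set with a marked longest gap is determined by the element preceding that gap and by the sequence $c\in\{0,\ldots,g\}^{\ell-1}$ of the other gap lengths, which has sum $z-\ell-g$. Give $c$ the weight $1/(j+1)$, where $j$ is the number of its entries equal to $g$. If $W$ is the total weight of these sequences, then $|\D_{w+1}|-|\D_w|=zW$.

Map each pair $(c,i)$, where $1\leq i\leq\ell-1$, to the sequence $c'$ obtained by adding $g$ to $c_i$. This is one of the $\binom{z-2}{\ell-2}$ sequences of $\ell-1$ nonnegative integers with sum $z-\ell$. If $c'$ has an entry greater than $g$, then it has only one preimage. Otherwise it has $j+1$ entries equal to $g$ for some $j\geq0$, and it has $j+1$ preimages, each of weight $1/(j+1)$. Hence $W\leq\frac1{\ell-1}\binom{z-2}{\ell-2}=\frac{p(z)}{z-1}$, proving (iii).

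For (iv), put $g=z-w$. Since $w$ is proper, some $\ell$-set has all its gaps shorter than $g$, and so $\ell g>z-\ell\geq w-\ell$. There are $(\ell+1)|\B_w|$ pairs $(S,v)$ with $S\in\D_w$, $v\notin S$ and $S\cup\{v\}\in\B_w$. Let $\D^*$ consist of the sets $S$ that have exactly one gap of length at least $g$ and in which that gap has length $g+\gamma(S)$ with $0\leq\gamma(S)<g$. For $S\in\D_w\setminus\D^*$, all $z-\ell$ choices of $v$ give a member of $\B_w$. For $S\in\D^*$, exactly $g-\gamma(S)$ choices fail to do so.

A set $S\in\D^*$ is determined by the element preceding its long gap and by the sequence formed by $\gamma(S)$ and the other $\ell-1$ gap lengths. This is an arbitrary sequence in $\{0,\ldots,g-1\}^\ell$ with sum $w-\ell$. By symmetry, $\sum_{S\in\D^*}\gamma(S)=\frac{w-\ell}{\ell}|\D^*|$. Therefore
\[(\ell+1)|\B_w|=(z-\ell)|\D_w|-\Big(g-\frac{w-\ell}{\ell}\Big)|\D^*|\geq\Big(z-\ell-g+\frac{w-\ell}\ell\Big)|\D_w|=\frac{(\ell+1)(w-\ell)}{\ell}|\D_w|.\qedhere\]
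\end{proof}

The next lemma compares these pairs with a complete pair on $x$ elements. Define
\[h(x)=\kappa\Big(x-\frac\ell2\Big)-\frac{\ell+1}2,\qquad\text{where }\kappa=\begin{cases}1&\text{if }\ell=2,\\ 8/9&\text{if }\ell=3,\\ 6/7&\text{if }\ell\geq4.\end{cases}\]

\begin{lemma}\label{l:ratio}
Let $x\geq2\ell+1$ be real. If $w$ is proper and $\deg\D_w\geq\frac43p(x)$, then $\deg\B_w\geq\frac{h(x)}\ell\deg\D_w$.
\end{lemma}

\begin{proof}
Put $\rho=(\frac4{3\ell})^{1/(\ell-1)}<1$. Lemma~\ref{l:arcs}(ii) gives $\deg\D_w\leq\ell p(w)$, so $p(w)/p(x)\geq\rho^{\ell-1}$. If $w\leq x$, then
\[\left(\frac{p(w)}{p(x)}\right)^2=\prod_{i=1}^{\ell-1}\frac{(w-\frac\ell2)^2-(i-\frac\ell2)^2}{(x-\frac\ell2)^2-(i-\frac\ell2)^2}\leq\left(\frac{w-\frac\ell2}{x-\frac\ell2}\right)^{2(\ell-1)}.\]
Hence $w-\frac\ell2\geq\rho(x-\frac\ell2)$, and this also holds if $w>x$. By Lemma~\ref{l:arcs}(iv),
\[\frac{\ell\deg\B_w}{\deg\D_w}=\frac{(\ell+1)|\B_w|}{|\D_w|}\geq\frac{\ell+1}\ell(w-\ell)\geq\frac{\ell+1}\ell\,\rho\Big(x-\frac\ell2\Big)-\frac{\ell+1}2.\]
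It remains to see that $\frac{\ell+1}\ell\rho\geq\kappa$. This is an equality for $\ell\in\{2,3\}$. For $\ell\geq4$ it is equivalent to $\frac1\ell(\frac76)^{\ell-1}(1+\frac1\ell)^{\ell-1}\geq\frac34$. This holds for $\ell\in\{4,5,6\}$ because $(\frac{35}{24})^3>3$, $(\frac75)^4>\frac{15}4$ and $(\frac{49}{36})^5>\frac92$. For $\ell\geq6$, both $\frac1\ell(\frac76)^{\ell-1}$ and $(1+\frac1\ell)^{\ell-1}$ are nondecreasing.
\end{proof}

We can now choose the pair to be placed on the larger part.

\begin{lemma}\label{l:lastPart}
Let $x\geq2\ell+1$ be a real number with $(x-2\ell-1)(x-\ell+1)\geq\ell(\ell+1)$, and let $s$ be an integer with $x\leq s\leq2x+1$. There is a good pair $(\D,\B)$ on an $(s+1)$-set such that
\[|\D|\leq\frac s\ell\,p(x)+e(x)+p(s)+p(s+1)\qquad\text{and}\qquad\deg\B-\deg\D\geq e(x)-\binom{x-1}{\ell-2}.\]
\end{lemma}

\begin{proof}
Since $\ell+3<\ell(\ell+1)$, the hypothesis implies $x>2\ell+2$. Put $z=s+1$ and $V=x-\ell+1$, and let $M$ be the required upper bound on $|\D|$. If $\binom z\ell\leq M$, then the complete pair suffices because $e(z)\geq e(x)$. Otherwise let $w$ be the largest integer with $|\D_w|\leq M$. This exists because $|\D_\ell|=s+1\leq M$, and it is proper. We show that $(\D_w,\B_w)$ is as required.

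We have $p(s+1)/s=p(s)/(s-\ell+1)$ and
\[\frac{p(s)}{s-\ell+1}=\frac1{\ell-1}\binom{s-1}{\ell-2}\geq\frac1{\ell-1}\binom{x-1}{\ell-2}=\frac{p(x)}V.\]
So, by Lemma~\ref{l:arcs}(iii) and the choice of $w$,
\[|\D_w|>M-\frac{s+1}s\,p(s+1)=\frac s\ell\,p(x)+e(x)+\frac{(s-\ell)p(s)}{s-\ell+1}\geq\frac{p(x)}\ell\left(s+x-2\ell+\frac{\ell(s-\ell)}V\right).\]
We claim that the expression in parentheses is at least $\frac43(s+1)$. Both quantities are linear in $s$, so it suffices to check $s=x$ and $s=2x+1$. At $s=x$ the claim reads $\frac23x\geq\ell+\frac43+\frac\ell V$, which holds because $x>2\ell+2$ and $V>3$. At $s=2x+1$ we have $s-\ell\geq2V$, so the expression is at least $3x+1$, and $3x+1\geq\frac43(2x+2)$ because $x\geq5$.

Thus $\deg\D_w=\ell|\D_w|/z\geq\frac43p(x)$, and Lemma~\ref{l:ratio} gives $\deg\B_w-\deg\D_w\geq\frac{h(x)-\ell}\ell\deg\D_w$. Also
\[e(x)-\binom{x-1}{\ell-2}=\frac{p(x)}\ell\,E,\qquad\text{where }E=x-2\ell-\frac{\ell(\ell-1)}V,\]
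and $E>0$ by our hypothesis. It therefore suffices to show that
\[\frac43\big(h(x)-\ell\big)-E=\Big(\frac{4\kappa}3-1\Big)V+\frac{\ell(\ell-1)}V+\frac{2\kappa}3(\ell-2)-\ell+\frac13\]
is nonnegative. For $\ell=2$, $\ell=3$ and $\ell\geq4$ respectively, this equals
\[\frac{(V-2)(V-3)}{3V},\qquad\frac{5V^2-56V+162}{27V},\qquad\frac{3V^2-(9\ell+17)V+21\ell(\ell-1)}{21V}.\]
The first is positive because $V>3$. The other two numerators have discriminants $-104$ and $-171\ell^2+558\ell+289$, and the latter is negative for $\ell\geq4$.
\end{proof}

\begin{lemma}\label{l:construction}
If $t\geq2$ and $k\geq1$ are integers, then $N(t+1,k)\geq\lfloor U(t,k)\rfloor$.
\end{lemma}

\begin{proof}
Let $\ell\geq1$ be the level of $(t,k)$ and let $U=U(t,k)$. If $U\leq\binom{t+1}\ell$, take an almost regular family of $\lfloor U\rfloor$ sets of cardinality $\ell$ on $t+1$ elements. Its degrees are at most $k$ by Lemma~\ref{l:U}(ii). So assume $U>\binom{t+1}\ell$. Then the second alternative of Lemma~\ref{l:U}(i) holds. If $\ell=1$, then $U=tk/2$ and $k<t-1$, and an almost regular family of $\lfloor U\rfloor$ pairs on $t$ elements suffices. So assume $\ell\geq2$.

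By \eqref{e:U} we have
\[\frac{t(x-2\ell-1)}{\ell(\ell+1)}\,p(x)>\binom t{\ell-1}=\frac t{\ell-1}\binom{t-1}{\ell-2}\geq\frac t{\ell-1}\binom{x-1}{\ell-2}=\frac{t\,p(x)}{x-\ell+1},\]
so $x$ satisfies the hypothesis of Lemma~\ref{l:lastPart}. Put $k'=k-p(t+1)=e(x)-\binom{t-1}{\ell-2}$. Then $k'>0$, because $k\geq\frac\ell tU>\frac\ell t\binom{t+1}\ell>p(t+1)$.

Let $y=\lceil x\rceil\leq t$, and write $t=my+s$ with $m\geq0$ and $y\leq s\leq2y-1$. Partition a $(t+1)$-set $X$ into a part $Y_0$ of size $s+1$ and parts $Y_1,\ldots,Y_m$ of size $y$. Let $(\D^0,\B^0)$ be the pair on $Y_0$ given by Lemma~\ref{l:lastPart}, and for $i\geq1$ let $(\D^i,\B^i)$ be the complete pair on $Y_i$. For every $i$ we have $\deg\B^i\geq k'+\deg\D^i$. So we may choose an almost regular subfamily of $\B^i$ with $\lfloor|Y_i|(k'+\deg\D^i)/(\ell+1)\rfloor$ members. Its degrees are at most $k'+\deg\D^i$, and their total shortfall from this value over $Y_i$ is at most $\ell$.

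Let $\B$ be the union of these subfamilies, let $\D=\bigcup_i\D^i$, and let $\A=\binom X\ell\setminus\D$. Then $\F=\A\cup\B$ is an antichain. Each element of $Y_i$ has degree $p(t+1)-\deg\D^i$ in $\A$. So the degrees of $\F$ are at most $k$, and their sum is at least $(t+1)k-\ell(m+1)$. Hence
\[(\ell+1)|\F|=\sum_{v\in X}\deg_\F(v)+|\A|\geq(t+1)k-\ell(m+1)+\binom{t+1}\ell-|\D|.\]
Using Lemma~\ref{l:lastPart}, \eqref{e:ceil} and $\ell\leq\binom y{\ell-1}$, and then \eqref{e:super}, we obtain
\begin{align*}
|\D|+\ell m&\leq\frac t\ell\,p(x)+e(x)+p(s)+p(s+1)+2m\binom y{\ell-1}\\
&\leq\frac t\ell\,p(x)+e(x)+p(t)+p(t+1)=\frac t\ell\,p(x)+k+\binom t{\ell-1}.
\end{align*}
Therefore $(\ell+1)|\F|\geq tk+\binom t\ell-\frac t\ell p(x)-\ell=(\ell+1)U-\ell$, by Lemma~\ref{l:U}(i). Thus $|\F|>U-1$, and so $|\F|\geq\lfloor U\rfloor$.
\end{proof}

\section{Proofs of Theorems~\ref{t:main} and \ref{t:sperner}}\label{s:upper}

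The \emph{link} of an element $v$ in an antichain $\F$ is the antichain $\{S\setminus\{v\}:v\in S\in\F\}$. Define the \emph{weight} of a family $\G$ to be $W(\G)=\sum_{S\in\G}\frac1{|S|+1}$. Unless $\F=\{\emptyset\}$, the weights of the links of $\F$ sum to $|\F|$. So it is enough to bound the weight of a single link.

\begin{lemma}\label{l:link}
Let $(t,k)$ have level $\ell<\lfloor t/2\rfloor$. If $\G$ is an antichain on a $(t-1)$-set and $|\G|\leq k$, then $W(\G)\leq U(t,k)/t$.
\end{lemma}

\begin{proof}
Either $\G=\{\emptyset\}$ or $W(\G)\leq k/2$, so the case $\ell=1$ follows from Lemma~\ref{l:U}(iii). Assume $\ell\geq2$, and let $x=x(t,k)$. Let $\G^-$ consist of the members of $\G$ of cardinality at most $\ell-1$, and let $\G^+=\G\setminus\G^-$. Let $\sigma$ be the number of $(\ell-1)$-sets contained in a member of $\G^+$. Since $\G$ is an antichain, at most $p(t)-\sigma$ sets of cardinality $\ell-1$ contain a member of $\G^-$. Define $y$ and $\theta$ as follows.
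\begin{itemize}
\item If $\sigma\leq p(x)$, let $y=x$ and $\theta=\frac1{x-2\ell}$.
\item If $\sigma>p(x)$, let $y\in(x,t]$ satisfy $p(y)=\sigma$, and let $\theta=\frac{\ell-1}{\ell(t-2\ell+2)}$.
\end{itemize}
In both cases $\sigma\leq p(y)$, $0<\theta\leq1$, and
\begin{equation}\label{e:theta}
(t-2\ell+2)(1+\ell\theta)\geq\ell+1,\qquad(y-2\ell)\theta\leq1.
\end{equation}
Apply Lemma~\ref{l:LYM} to the complements of the members of $\G^-$ with $(r,j)=(t-1,t-\ell)$, and to $\G^+$ with $(r,j)=(y-1,\ell-1)$. This shows that the members of $\G^+$ have cardinality at most $y-1$, and that
\begin{equation}\label{e:twoLYM}
\sum_{S\in\G^-}\binom{t-1}{|S|}^{-1}\leq\frac{p(t)-\sigma}{p(t)},\qquad\sum_{S\in\G^+}\binom{y-1}{|S|}^{-1}\leq\frac\sigma{p(y)}.
\end{equation}

Put $\mu=\frac{1-\theta}{\ell+1}\geq0$ and $\omega_i=\frac1{i+1}-\mu$, so that $\omega_{\ell-1}=\frac{1+\ell\theta}{\ell(\ell+1)}$ and $\omega_\ell=\frac\theta{\ell+1}$. For real $u$ let $\psi_u(i)=\omega_i\binom{u-1}i$. For $i\geq1$,
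\begin{equation}\label{e:psi}
\psi_u(i)-\psi_u(i-1)=\frac1{i(i+1)}\binom{u-1}{i-1}\Big((u-2i)\big(1-\mu(i+1)\big)-1\Big).
\end{equation}
Take $u=t$. The last factor is nonnegative for $i=\ell-1$ by \eqref{e:theta}, and hence for all smaller $i$. So $\psi_t(i)\leq\psi_t(\ell-1)$ for $0\leq i\leq\ell-1$. Now take $u=y$ and $\ell<i\leq y-1$. If $\omega_i>0$, then $0<1-\mu(i+1)\leq\theta$, and the last factor is nonpositive by \eqref{e:theta}. If $\omega_i\leq0$, then $\psi_y(i)\leq0$. So $\psi_y(i)\leq\psi_y(\ell)$ for $\ell\leq i\leq y-1$. Combining these facts with \eqref{e:twoLYM} and $|\G|\leq p(t)+e(x)$ gives
\begin{equation}\label{e:weight}
W(\G)=\mu|\G|+\sum_{S\in\G}\omega_{|S|}\leq\mu\big(p(t)+e(x)\big)+\omega_{\ell-1}\big(p(t)-\sigma\big)+\omega_\ell\,q(y)\frac\sigma{p(y)}.
\end{equation}
For $x\leq u\leq t$ let
\[\Phi(u)=\mu\big(p(t)+e(x)\big)+\omega_{\ell-1}\big(p(t)-p(u)\big)+\omega_\ell\,q(u).\]
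The terms in $\mu$ cancel at $u=x$, so $\Phi(x)=U(t,k)/t$ by \eqref{e:U}.

\case{1} Suppose that $\sigma\leq p(x)$. Then $(x-2\ell)\theta=1$, and \eqref{e:psi} gives $\omega_\ell q(x)=\omega_{\ell-1}p(x)$. So the right side of \eqref{e:weight} does not depend on $\sigma$, and it equals $\Phi(x)$.

\case{2} Suppose that $\sigma>p(x)$. The right side of \eqref{e:weight} is now $\Phi(y)$, so it suffices to show that $\Phi$ is nonincreasing on $[x,t]$. On this interval $p'(u)/p(u)=\sum_{i=1}^{\ell-1}\frac1{u-i}\geq\frac{\ell-1}{u-1}$, and hence
\[\frac{q'(u)}{p'(u)}=\frac{u-\ell}\ell+\frac{p(u)}{\ell p'(u)}\leq\frac{u-\ell}\ell+\frac{u-1}{\ell(\ell-1)}<\frac{t-\ell+1}{\ell-1}=1+\frac1{\ell\theta}=\frac{\omega_{\ell-1}}{\omega_\ell}.\]
Thus $\Phi'(u)<0$, as required.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{t:sperner}}}]
The second inequality is Lemma~\ref{l:construction}. If $(t,k)$ has level $\lfloor t/2\rfloor$, the first follows from Sperner's theorem that an antichain on a $t$-set has at most $\binom t{\lfloor t/2\rfloor}$ members. Otherwise it follows by applying Lemma~\ref{l:link} to each of the $t$ links and summing.
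\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{t:main}}}]
By Theorem~\ref{t:sperner}, $N(t,k)<n$ for $2\leq t<L(n,k)$, and $N(L(n,k)+1,k)\geq n$. An antichain on fewer than two elements has at most one member. The result now follows from \eqref{e:dual}.
\end{proof}

\section{Proof of Theorem~\ref{t:uniform}}\label{s:uniform}

We now need every degree to be exactly $k$. We will construct a regular family on $L(n,k)$ elements that is close to being an antichain, and then use three further blocks to separate the pairs that remain. Throughout this section $n$, $k$, $t$, $\ell$, $a$ and $b$ are nonnegative integers such that
\begin{equation}\label{e:profile}
n=a+b\geq2k\qquad\text{and}\qquad tk=\ell a+(\ell+1)b,
\end{equation}
and $X$ is a $t$-set. A \emph{configuration} is a pair of families $\A\subseteq\binom X\ell$ and $\B\subseteq\binom X{\ell+1}$ such that $|\A|=a$, $|\B|=b$ and $\A\cup\B$ is regular of degree $k$. Its \emph{defect} is $|\A\cap\partial\B|$.

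\begin{lemma}\label{l:repair}
If there is a configuration with defect at most $3k$, then $R(n,k)\leq t+3$.
\end{lemma}

\begin{proof}
Take the members of $\A\cup\B$ as points, and for each $v\in X$ take the block formed by the members containing $v$. These $t$ blocks separate every ordered pair except the pairs $(S,T)$ with $S\in\A$, $T\in\B$ and $S\subset T$. If $a\geq k$, add at most three $k$-subsets of $\A$ that cover $\A\cap\partial\B$. If $a<k$, add two blocks $\A\cup\B'$ and $\A\cup\B''$, where $\B'$ and $\B''$ are disjoint $(k-a)$-subsets of $\B$. These exist because $b\geq2k-a$.
\end{proof}

We use the following rounding principle twice. Suppose that $r_1,\ldots,r_m\in[0,1]$ have integer sum and that $\lambda_1,\ldots,\lambda_m$ are real. Then there are $\varepsilon_i\in\{\lfloor r_i\rfloor,\lceil r_i\rceil\}$ such that
\begin{equation}\label{e:round}
\sum_i\varepsilon_i=\sum_ir_i\qquad\text{and}\qquad\sum_i\lambda_i\varepsilon_i\leq\sum_i\lambda_ir_i.
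\end{equation}
Indeed, while a fractional coordinate remains there are at least two. We can move mass between them, without increasing $\sum_i\lambda_ir_i$, until one becomes an integer. The next proof combines this with an extreme point argument of the kind used by Beck and Fiala \cite{BF}. We write $f(\D)$ for $\sum_{S\in\D}f(S)$.

\begin{lemma}\label{l:rounding}
Let $\B\subseteq\binom X{\ell+1}$ be almost regular with $|\B|=b$, and let $\D\subseteq\binom X\ell$. Suppose that $f:\binom X\ell\to[0,1]$ satisfies $\sum_{S\ni v}f(S)=\ell a/t$ for each $v\in X$. Then there is a configuration with defect at most
\[f(\D)+|\partial\B\setminus\D|+\tfrac14(\ell+1)t.\]
\end{lemma}

\begin{proof}
The functions $f$ satisfying the hypothesis form a polytope cut out of a cube by $t$ equations. Passing to a vertex that minimises $f(\D)$, we may assume that $f$ is fractional on at most $t$ sets. The values of $f$ sum to $a$. Apply \eqref{e:round} to these values, with $\lambda_S=\ell(1-f(S))+1$ for $S\in\D$ and $\lambda_S=\ell(1-f(S))$ otherwise. We obtain a family $\A_0$ of $a$ sets such that
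\[|\A_0\cap\D|+\ell\sum_{S\in\A_0}\big(1-f(S)\big)\leq f(\D)+\ell\sum_Sf(S)\big(1-f(S)\big)\leq f(\D)+\tfrac14\ell t.\]
Let $d_v=k-\deg_\B(v)$. These integers differ by at most $1$ and have mean $\ell a/t$, which implies $\sum_v(\ell a/t-d_v)^+\leq t/4$. Hence
\[\sum_v\big(\deg_{\A_0}(v)-d_v\big)^+\leq\ell\sum_{S\in\A_0}\big(1-f(S)\big)+\tfrac14t.\]
Use Lemma~\ref{l:switch} to turn $\A_0$ into a family $\A$ with degrees $(d_v)$. Each switch introduces at most one member of $\D$, so $|\A\cap\D|\leq f(\D)+\frac14(\ell+1)t$. Then $(\A,\B)$ is the required configuration.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{t:uniform}}}]
The lower bound follows from Theorem~\ref{t:main}. Since $R(n,1)=n=L(n,1)$, we may assume $k\geq2$. Let
\[t=L(n,k),\qquad\ell=\lfloor tk/n\rfloor,\qquad b=tk-\ell n,\qquad a=n-b.\]
Then \eqref{e:profile} holds. We have $\ell\geq2$ by Lemma~\ref{l:U}(iii). Because $n\geq2k$ we have $t\geq2\ell$, with strict inequality if $b>0$. By Lemma~\ref{l:repair} it suffices to find a configuration with defect at most $3k$.

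We first show that, if $n>\binom t\ell$, then there is a real number $x$ such that
\begin{equation}\label{e:x}
2\ell+1<x<t,\qquad q(x)=\frac{(\ell+1)b}t,\qquad p(t)<k\leq p(t)+e(x).
\end{equation}
In this situation $k\geq\ell n/t>p(t)$, so the level of $(t,k)$ is at least $\ell$. It is at most $\ell$ by Lemma~\ref{l:U}(ii), because $n\leq U(t,k)$. So Lemma~\ref{l:U}(i) shows that $x_0=x(t,k)$ satisfies $2\ell+1<x_0<t$ and $k=p(t)+e(x_0)$, and that $b\geq tk-\ell U(t,k)=t\,q(x_0)/(\ell+1)$. Thus $q(x_0)\leq(\ell+1)b/t\leq k<q(t)$, and some $x\in[x_0,t)$ satisfies \eqref{e:x}.

We always have $a\leq\binom t\ell$ and $b\leq\binom t{\ell+1}$. This is clear if $n\leq\binom t\ell$. Otherwise it follows from \eqref{e:x}, since $\ell a/t=k-q(x)\leq p(t)-p(x)$. So Lemma~\ref{l:switch}, applied first to $\B$ and then to $\A$, gives a configuration. Its defect is at most $\min(a,(\ell+1)b)$. We may therefore assume that $a>3k$ and $(\ell+1)b>3k$. In particular $t\geq3\ell+1$.

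\case{1} Suppose that $n\leq\binom t\ell$. Identify $X$ with $\Z_t$, and let $w$ be least such that $|\B_w|\geq b$. Then $w>\ell$ and $w-1$ is proper. Let $\B$ be an almost regular subfamily of $\B_w$ with $b$ members. By Lemma~\ref{l:arcs}(ii) and (iv), with $j=w-1$,
\[|\D_j|-|\B_j|\leq\frac{2\ell-j}\ell|\D_j|\leq\frac t\ell(2\ell-j)^+p(j).\]
The quantity $(2\ell-i)p(i)$ is nondecreasing for $i\in\{\ell,\ldots,2\ell-1\}$, because $p(i+1)\geq2p(i)$ when $i\leq2\ell-2$. Also $\frac1\ell p(2\ell-1)=\frac1{\ell-1}\binom{2\ell-2}{\ell-2}\leq\frac1{\ell-1}\binom{t-2}{\ell-2}=\frac{p(t)}{t-1}$. With Lemma~\ref{l:arcs}(iii) and $|\B_j|\leq b-1$, this gives
\begin{equation}\label{e:Dw}
|\D_w|\leq b-1+\frac{2t}{t-1}\,p(t).
\end{equation}
Both $\D_w$ and its complement in $\binom X\ell$ are regular. So there is a function $f$ as in Lemma~\ref{l:rounding}, constant on each of these two families, with $f(\D_w)=\big(a+|\D_w|-\binom t\ell\big)^+$. The defect is an integer, so it suffices to show that $f(\D_w)+\frac14(\ell+1)t<3k+1$.

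Suppose first that $f(\D_w)=0$. We have $2n\leq(t-1)k$: this follows from $3n\leq tk$ if $\ell\geq3$, and from $b>k$ if $\ell=2$. If $n\leq\binom{t-1}2$, an almost regular family of pairs would therefore give $C(n,k)\leq t-1$, contrary to Theorem~\ref{t:main}. So $n>\binom{t-1}2$, and $3k\geq3\ell n/t>\frac32\ell(t-3)\geq\frac14(\ell+1)t$.

Now suppose that $f(\D_w)>0$. By \eqref{e:Dw}, $f(\D_w)\leq n-\binom t\ell-1+\frac{2t}{t-1}p(t)$. Since $3\ell<t$,
\[3k\geq\frac{3\ell n}t=3p(t)-\frac{3\ell}t\left(\binom t\ell-n\right)\geq3p(t)+n-\binom t\ell.\]
So it is enough that $\frac14(\ell+1)t<\frac{t-3}{t-1}p(t)+2$. For $\ell=2$ this reads $\frac34t<t-1$, which holds because $t\geq7$. For $\ell\geq3$ it holds because $\frac{p(t)}{t-1}\geq\frac{t-2}2\geq\ell+1$ and $t-3\geq\frac t4$.

\case{2} Suppose that $n>\binom t\ell$, and let $x$ be as in \eqref{e:x}. Let $y=\lceil x\rceil\geq2\ell+2$, and write $t=my+z$ with $m\geq0$ and $y\leq z\leq2y-1$. Partition $X$ into a part $Y_0$, identified with $\Z_z$, and parts $Y_1,\ldots,Y_m$ of size $y$. For $i\geq1$ let $(\D^i,\B^i)$ be the complete pair on $Y_i$. Let $(\D^0,\B^0)=(\D_w,\B_w)$, where $w$ is least such that $\deg\B_w\geq q(x)$. Again $w>\ell$ and $w-1$ is proper. For each $i$ we have $\deg\B^i\geq q(x)$, and so $\deg\D^i\geq p(x)$ by Theorem~\ref{t:KK} applied to a link of $\B^i$. Put $\D=\bigcup_i\D^i$. We bound $|\D|$, then define $f$, and then choose $\B$.

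We have $h(x)\geq\frac23(x-\ell)$. Indeed, since $\kappa>\frac23$ it suffices to check this at $x=2\ell+1$, where it reads $\kappa(\frac32\ell+1)\geq\frac76(\ell+1)$ and holds for each $\ell\geq2$. It follows that $\deg\D_{w-1}\leq\frac32p(x)$, since otherwise Lemma~\ref{l:ratio} would give $\deg\B_{w-1}\geq q(x)$. By Lemma~\ref{l:arcs}(iii),
\[|\D^0|-\frac z\ell\,p(x)\leq\frac z{2\ell}\,p(x)+\frac z{z-1}\,p(z)\leq2e(x)+2p(z).\]
To justify the last inequality, note that $\frac{p(z)}{z-1}\geq\frac{p(x)}{x-1}$, so it suffices that $\frac z2\leq2(x-2\ell)+\frac{\ell(z-2)}{x-1}$. This condition is linear in $z$, and it holds at $z=x$ and at $z=2x+1$ because $x>2\ell+1$. Now \eqref{e:ceil} and \eqref{e:super} give
\begin{equation}\label{e:D}
|\D|-\frac t\ell\,p(x)\leq2\big(p(t)+e(x)\big).
\end{equation}

Let $\alpha=\frac{k-q(x)}{p(t)-p(x)}$. Then $0\leq\alpha\leq1$ by \eqref{e:x}, and $\alpha(p(t)+e(x))=k-(1-\alpha)q(x)\leq k$. Define $f(S)=\alpha(1-p(x)/\deg\D^i)$ for $S\in\D^i$, and $f(S)=\alpha$ for $S\notin\D$. For every $v\in X$,
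\[\sum_{S\ni v}f(S)=\alpha\big(p(t)-p(x)\big)=k-q(x)=\frac{\ell a}t.\]
By \eqref{e:D}, $f(\D)=\alpha(|\D|-\frac t\ell p(x))\leq2k$.

The numbers $\beta_i=|Y_i|q(x)/(\ell+1)$ have sum $b$. Apply \eqref{e:round} to their fractional parts $r_i$, with $\lambda_i=1-r_i$. This gives integers $b_i\in\{\lfloor\beta_i\rfloor,\lceil\beta_i\rceil\}$ with sum $b$ such that
\[\sum_i(\beta_i-b_i)^+=\sum_i(b_i-\beta_i)^+\leq\frac{m+1}4.\]
For each $i$ choose a subfamily of $\B^i$ with $b_i$ members that is almost regular on $Y_i$, and let $\B'$ be the union of these. Put
\[T_1=\sum_v\big(\deg_{\B'}(v)-\lceil q(x)\rceil\big)^+,\qquad T_2=\sum_v\big(\lfloor q(x)\rfloor-\deg_{\B'}(v)\big)^+.\]
If $Y_i$ contributes to $T_1$, then all its degrees are at least $\lceil q(x)\rceil$, and so it contributes at most $(\ell+1)(b_i-\beta_i)$. The symmetric statement holds for $T_2$. Hence $T_1,T_2\leq\frac14(\ell+1)(m+1)\leq\frac t8$.

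Move each degree to the nearest value in $\{\lfloor q(x)\rfloor,\lceil q(x)\rceil\}$, and then restore the sum $t\,q(x)$ by changing $|T_1-T_2|$ of the values within this set. The total absolute change is at most $2\max(T_1,T_2)$. So, by Lemma~\ref{l:switch}, at most $\frac t8$ switches turn $\B'$ into a family $\B$ that is almost regular on $X$. Each switch adds at most $\ell$ sets to the shadow, and so $|\partial\B\setminus\D|\leq\frac18\ell t$.

Lemma~\ref{l:rounding} now gives a configuration with defect at most $2k+\frac18(3\ell+2)t$. If $\ell=2$, this is at most $3k$ because $k>p(t)=t-1$. If $\ell\geq3$, it is at most $3k$ because $t\geq10$ and $\frac18(3\ell+2)t\leq\frac18t(t+1)\leq\binom{t-1}2\leq p(t)<k$.
\end{proof}

\section{Two infinite families}\label{s:families}

We finish by showing that neither inequality in Theorem~\ref{t:main} can be improved. The first family also gives exact values of $R(n,k)$.

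\begin{lemma}\label{l:lowerTight}
Let $\ell\geq2$, $x\geq2\ell+2$ and $m\geq2$ be integers. Let $t=mx$, $k=p(t)+e(x)$ and $n=\binom t\ell+m\big(\binom x{\ell+1}-\binom x\ell\big)$. Then $C(n,k)=R(n,k)=L(n,k)=t$.
\end{lemma}

\begin{proof}
The antichain described after Theorem~\ref{t:sperner} has $n$ members and is regular of degree $k$, so $R(n,k)\leq t$. By Theorem~\ref{t:main}, it remains to show that $U(t',k)<n$ for $2\leq t'<t$. Note that $(\ell+1)n=tk+\frac t\ell(p(t)-p(x))>tk$.

If $t'<2\ell$, then $(t',k)$ has level $\lfloor t'/2\rfloor$ and $U(t',k)\leq\binom t\ell<n$. Otherwise the level of $(t',k)$ is at least $\ell$. If it exceeds $\ell$, then $U(t',k)\leq t'k/(\ell+1)<n$. If it equals $\ell$, we use Lemma~\ref{l:U}(i). Either $U(t',k)=\binom{t'}\ell<n$, or $x'=x(t',k)$ satisfies $e(x')=k-p(t')>e(x)$. In the latter case $x'>x$, and so $(\ell+1)U(t',k)=t'k+\frac{t'}\ell(p(t')-p(x'))<(\ell+1)n$.
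\end{proof}

These examples also show that the most direct upper and lower bounds cannot give a bounded error. Take $\ell=2$ and $m=x\to\infty$, so that $t=x^2$, $k\sim\frac32t$ and $n\sim\frac23t^2$. Consider an antichain of $n$ sets of equal cardinality on $t'$ elements, with degrees at most $k$. It must satisfy $\binom{t'}2\geq n$ or $t'k\geq3n$, and so $t'\geq(\frac2{\sqrt3}-o(1))t$. In the other direction, let $t'=t-\lfloor x/6\rfloor$, $a=3n-t'k$ and $b=n-a$. Then $a=\binom{t'}2-\frac1{12}tx+O(t)$ and $0<b=O(t^2)$, so $a/\binom{t'}2+b/\binom{t'}3<1$ for large $x$. Thus the LYM inequality and the degree sum do not exclude an antichain of $a$ pairs and $b$ triples on $t'$ elements, although $C(n,k)-t'$ has order $n^{1/4}$.

\begin{lemma}\label{l:upperTight}
Let $t\geq10$, $k=\binom{t-2}2+3$ and $n=\lfloor tk/3\rfloor+1$. Then $L(n,k)=t$ and $C(n,k)=t+1$.
\end{lemma}

\begin{proof}
The level of $(t,k)$ is $2$, and $x=x(t,k)$ satisfies $e(x)=e(t-1)+2$, where $e(y)=\frac12(y-1)(y-4)$. Since $e'(y)>6$ for $y\geq9$, we have $x<t-\frac23$. Lemma~\ref{l:U}(i) gives $3U(t,k)=tk+\frac12t(t-x)>tk+3$, and hence $L(n,k)\leq t$.

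Let $\G$ be an antichain on a $(t-1)$-set with at most $k$ members. If $\G$ contains no singleton, then $W(\G)\leq\max(1,k/3)=k/3$. If it contains $r\geq1$ singletons, then it contains at most $\binom{t-1-r}2$ pairs, and so
\[W(\G)\leq\frac k4+\frac1{12}\left(3r+\binom{t-1-r}2\right).\]
The expression in parentheses is convex in $r\in\{1,\ldots,t-1\}$, so it is at most $\max(k,3(t-1))=k$. Again $W(\G)\leq k/3$. Summing over links shows that $N(t,k)\leq tk/3<n$. Hence $C(n,k)\geq t+1$, and Theorem~\ref{t:main} completes the proof.
\end{proof}

\end{document}
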